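\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[A Tagged Particle out of Equilibrium]{A Short Proof of the
  Nonequilibrium Central Limit Theorem for a Tagged Particle in
  Symmetric Simple Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of Jara and
  Landim on the Gaussian fluctuations of a tagged particle in
  one-dimensional symmetric simple exclusion out of equilibrium. An
  exact equation for the square of the height function takes the place
  of the fluctuation theory of the density field and of all
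  correlation estimates. The initial profile need only be Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In the nearest-neighbor exclusion process on $\bb Z$ the particles keep
their order. A tagged particle can travel far only if many others do,
so that its motion is governed by the transport of mass in the whole
system.

For the symmetric process in equilibrium, Arratia \cite{a} showed that
the displacement at time $t$ is asymptotically Gaussian on the scale
$t^{1/4}$. Rost and Vares \cite{rv} treated a related model, De Masi
and Ferrari \cite{df} found a second proof through the current, and
Peligrad and Sethuraman \cite{ps} obtained convergence of the paths to
a fractional Brownian motion.

The nonequilibrium theorem is due to Jara and Landim \cite{jl}, who
start the process from a product measure with a smooth, slowly varying
density. Their argument takes as an input the convergence of the
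density fluctuation field to a distribution-valued Ornstein--Uhlenbeck
process, a theorem of Galves, Kipnis and Spohn (see also \cite{rav}).
To pass from this field to the current, and then to the particle, they
use a cutoff in the manner of \cite{rv}, bounds on space-time
correlations, and an error estimate for a finite difference scheme.
Later work added bond disorder \cite{jl2} and, through correlation
estimates of higher order, tightness of the current \cite{efx}. A
different road to Gaussian limits for the current at a single time
goes through the theory of strongly Rayleigh measures \cite{l,vr}.

This article gives a proof of the theorem of \cite{jl} which requires
none of these tools. It uses only It\^o's formula for Poisson
processes, Lindeberg's theorem and elementary facts on one random walk.

Number the particles from left to right, with label $0$ for the tagged
one, and let the height $h_t(x)$ be the label of the last particle at
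or to the left of $x$. The tagged particle is at or to the left of $x$
exactly when $h_t(x)\ge 0$. The height solves a discrete heat equation
driven by martingales, so by Duhamel's formula $h_t(x)$ is a sum of
independent variables plus a stochastic integral. The only real
difficulty is to identify the quadratic variation of this integral. It
contains the products $\eta(x)\eta(x+1)$ of neighboring occupation
variables, which are usually handled by a local equilibrium argument or
by correlation estimates. However, if $L_N$ is the generator and
$\Delta_N$ the discrete Laplacian, both speeded up by $N^2$, then
\begin{equation}
\label{eq:key}
(L_N-\Delta_N)\, \big( h(x)/N \big)^2 \;=\; -\,2\,\eta(x)\,\eta(x+1)\;.
\end{equation}
This is an exact microscopic version of the formula
$(\partial_t-\Delta)H^2=-2(\partial_u H)^2$, valid for solutions of the
heat equation. Against a test function, all derivatives on the left of
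\eqref{eq:key} can be moved off the height. The law of large numbers
for $h/N$ therefore implies the one for $\eta(x)\eta(x+1)$.

Much of this scheme is borrowed. Locating the tagged particle by
counting the others is the idea of \cite{a,df,jl}. The height and its
linear equation are classical. Tsunoda \cite{t} has recently used them
to describe the joint fluctuations of all particles in equilibrium,
where the quadratic variation can be computed under the invariant
product measure. Duhamel's formula is a standard tool for weakly
asymmetric exclusion \cite{dg,bg}. In that setting G\"artner \cite{g}
discovered that a nonlinear function of the height, the exponential,
absorbs the product $\eta(x)\eta(x+1)$ in the drift, and
\eqref{eq:key} is in the same spirit. What we add is the use of
\eqref{eq:key} to compute the quadratic variation, which we have not
seen elsewhere.

The proof has three steps. Section \ref{sec:lln} contains Duhamel's
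formula and the law of large numbers for the height. Section
\ref{sec:clt} deduces from \eqref{eq:key} the central limit theorem for
the height, and Section \ref{sec:tag} transfers it to the tagged
particle. The facts needed on the random walk are proved in Section
\ref{sec:app}.

\section{Notation and Results}
\label{sec:res}

Attach independent Poisson clocks of rate $N^2$ to the bonds $(x,x+1)$
of $\bb Z$. When a clock rings and exactly one end of its bond is
occupied, the particle there moves to the other end. Otherwise nothing
happens. The configuration $\eta_t\in\{0,1\}^{\bb Z}$ is then the
symmetric simple exclusion process with generator
$$
(L_Nf)(\eta) \;=\; N^2\sum_{x\in\bb Z}\,[f(\sigma^{x,x+1}\eta)-f(\eta)]\;,
$$
where $\sigma^{x,x+1}$ exchanges $\eta(x)$ and $\eta(x+1)$.

Throughout, $\rho_0:\bb R\to[0,1]$ is a Lipschitz function with
$\rho_0(0)>0$. The initial law is the product measure with marginal
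means $\rho_0(x/N)$, conditioned on $\eta_0(0)=1$. We write $\bb P$ and
$\bb E$ for probability and expectation, and $X_t$ for the position of
the particle which starts at the origin. Dependence on $N$ is often
left implicit. Constants $C$ never depend on $N$.

Let $B_t$ be the Brownian motion with generator $\Delta=\partial_u^2$,
let $P_v$ be its law when $B_0=v$, and let
$p_t(v,u)=(4\pi t)^{-1/2}e^{-(u-v)^2/4t}$ be its kernel. Set
$$
\rho(t,u) \;=\; E_u[\rho_0(B_t)]\;, \qquad
H(t,u) \;=\; E_u\Big[\int_0^{B_t}\rho_0(w)\,dw\Big]\;,
$$
and $\chi_t(u)=\rho(t,u)[1-\rho(t,u)]$. Both $\rho$ and $H$ solve the
heat equation $\partial_t f=\Delta f$, and $\partial_uH=\rho$.

For $t>0$ we have $\rho(t,\cdot)>0$, and $H(t,\cdot)$ has the same
limits at $\pm\infty$ as $H(0,\cdot)$, one negative and one positive.
Hence $H(t,\cdot)$ has a unique zero $u_t$, which tends to $u_0=0$ as
$t\downarrow 0$. Along a differentiable curve,
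$(d/dt)H(t,v_t)=\partial_u\rho+\rho\,\dot v_t$. Thus $u_t$ is also the
unique solution of
$$
\dot u_t \;=\; -\,\frac{(\partial_u\rho)(t,u_t)}{\rho(t,u_t)}\;,
\qquad u_0=0\;.
$$

\begin{theorem}
\label{th:tag}
Let $W^N_t=N^{-1/2}(X_t-Nu_t)$. As $N\uparrow\infty$, the
finite-dimensional distributions of $\{W^N_t : t\ge 0\}$ converge to
those of the centered Gaussian process $W$ such that, for $s\le t$,
\begin{align*}
\rho(s,u_s)\,\rho(t,u_t)\,E[W_sW_t]
\;&=\; \int_{-\infty}^0 P_{u_s}[B_s\le u]\,P_{u_t}[B_t\le u]\,\chi_0(u)\,du \\
&+\; \int_0^{\infty} P_{u_s}[B_s\ge u]\,P_{u_t}[B_t\ge u]\,\chi_0(u)\,du \\
&+\; 2\int_0^s dr\int_{\bb R} p_{s-r}(u_s,u)\,p_{t-r}(u_t,u)\,\chi_r(u)\,du\;.
\end{align*}
In particular, $X_t/N$ converges to $u_t$ in probability.
\end{theorem}

\begin{remark}
This is the main theorem of \cite{jl}, where $\rho_0$ is required to
have four bounded derivatives. The condition $\rho_0(0)>0$ is implicit
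there in the conditioning. The Brownian motion called standard in
\cite{jl} is to be read as the one of variance $2t$, in agreement with
the heat equation of that paper.
\end{remark}

We now define the height. Let $J_{x,x+1}(t)$ be the net number of
particles which have crossed the bond $(x,x+1)$ from left to right by
time $t$, and put
\begin{equation}
\label{eq:h}
h_0(x)=\sum_{z\in\bb Z}\eta_0(z)\big[\mb 1\{z\le x\}-\mb 1\{z\le 0\}\big]\;,
\qquad h_t(x)=h_0(x)-J_{x,x+1}(t)\;.
\end{equation}
By conservation of mass,
\begin{equation}
\label{eq:grad}
h_t(x)-h_t(x-1) \;=\; \eta_t(x)\;.
\end{equation}
Let $c_{t,v}(u)=P_v[B_t\ge u]-\mb 1\{u\le 0\}$.

\begin{theorem}
\label{th:height}
For $1\le j\le k$, let $t_j\ge 0$ and let $x_j=x_j(N)$ be integers such
that $x_j/N\to v_j\in\bb R$. The variables
$$
Y^N_j \;=\; N^{-1/2}\big\{h_{t_j}(x_j)-NH(t_j,x_j/N)\big\}
$$
converge jointly in law to a centered Gaussian vector $(Y_1,\dots,Y_k)$
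with
\begin{align*}
E[Y_iY_j] \;&=\; \int_{\bb R} c_{t_i,v_i}(u)\,c_{t_j,v_j}(u)\,\chi_0(u)\,du \\
&+\; 2\int_0^{t_i\wedge t_j}dr\int_{\bb R}
p_{t_i-r}(v_i,u)\,p_{t_j-r}(v_j,u)\,\chi_r(u)\,du\;.
\end{align*}
\end{theorem}

Since $J_{x,x+1}(t)=h_0(x)-h_t(x)$, this statement also contains the
central limit theorem for the current.

\section{Law of Large Numbers for the Height}
\label{sec:lln}

Let $(\Delta_Nf)(x)=N^2[f(x+1)+f(x-1)-2f(x)]$. Denote by $S_t$ the
random walk on $\bb Z$ with generator $\Delta_N$, by $P^N_x$ its law
when $S_0=x$, and by $p^N_t(x,y)$ its transition probabilities. Note
that $E^N_x[S_t^2]=x^2+2tN^2$.

Let $M_t(x)$ be the number of rings of the clock at $(x,x+1)$ up to
time $t$, minus $N^2t$. These are independent martingales with
$\langle M(x)\rangle_t=N^2t$. A ring at $(x,x+1)$ adds
$$
\xi(x) \;=\; \eta(x+1)-\eta(x)\;\in\;\{-1,0,1\}
$$
to $h(x)$ and leaves the other heights unchanged. By \eqref{eq:grad},
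$N^2\xi=\Delta_Nh$. Therefore
$$
dh_t(x) \;=\; \Delta_Nh_t(x)\,dt \;+\; \xi_{t-}(x)\,dM_t(x)\;.
$$
Apply the product rule to $s\mapsto p^N_{t-s}(x,y)h_s(y)$ and sum over
$y$. The $ds$ terms cancel by summation by parts. This is legitimate
because $|h_s(y)|\le|h_s(0)|+|y|$, while $\sup_{s\le t}p^N_s(x,y)$
decays faster than any power of $|y|$. Inserting \eqref{eq:h} in the
initial term, we obtain Duhamel's formula
\begin{equation}
\label{eq:duh}
h_t(x) \;=\; \sum_z c^N_{t,x}(z)\,\eta_0(z)
\;+\; \sum_y\int_0^t p^N_{t-s}(x,y)\,\xi_{s-}(y)\,dM_s(y)\;,
\end{equation}
where $c^N_{t,x}(z)=P^N_x[S_t\ge z]-\mb 1\{z\le 0\}$. The first sum
equals $\sum_y p^N_t(x,y)h_0(y)$, and its coefficients satisfy
\begin{equation}
\label{eq:c}
|c^N_{t,x}(z)| \;\le\; P^N_x\big[\,|S_t|\ge|z|\,\big]\;, \qquad
\sum_z|c^N_{t,x}(z)| \;=\; E^N_x|S_t|\;.
\end{equation}

\begin{lemma}
\label{lem:lln}
For each $K>0$ there is a constant $C$ such that, for $t\le K$ and
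$|x|\le KN$,
$$
\big|\,\bb E[h_t(x)]-NH(t,x/N)\,\big| \;\le\; C\;, \qquad
\operatorname{Var} h_t(x) \;\le\; CN\;.
$$
\end{lemma}

\begin{proof}
In this range $E^N_x|S_t|\le CN$. Comparing a Riemann sum with its
integral gives
$$
\big|\,\bb E[h_0(y)]-NH(0,y/N)\,\big| \;\le\; 1+C|y|/N\;.
$$
By \eqref{eq:duh}, $\bb E[h_t(x)]$ is thus within a constant of
$N E^N_x[H(0,S_t/N)]$, and the first bound follows from Lemma
\ref{lem:rw}(c).

The two terms of \eqref{eq:duh} are uncorrelated. By independence and
\eqref{eq:c}, the first has variance at most $E^N_x|S_t|\le CN$. Since
$|\xi|\le 1$, Lemma \ref{lem:rw}(a) bounds the variance of the second
by
\[
N^2\int_0^t\sum_y p^N_r(x,y)^2\,dr \;\le\; CN\int_0^t\frac{dr}{\sqrt r}
\;\le\; CN\;. \qedhere
\]
\end{proof}

Let $H^N(t,u)=N^{-1}h_t(\lfloor Nu\rfloor)$. As $|\partial_uH|\le 1$,
the lemma shows that
\begin{equation}
\label{eq:lln}
\bb E\big[\{H^N(t,u)-H(t,u)\}^2\big] \;\le\; C/N
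\end{equation}
uniformly on compact subsets of $\bb R_+\times\bb R$.

\section{Nonequilibrium Fluctuations of the Height}
\label{sec:clt}

The strength of the noise in \eqref{eq:duh} is $\xi^2$. We first show
that on average it may be replaced by $2\chi$. Double integrals are
taken over $\bb R_+\times\bb R$ with respect to $dt\,du$.

\begin{proposition}
\label{pr:noise}
Let $q^N(t,u)=\xi_t(\lfloor Nu\rfloor)^2$. For every $G$ in
$L^1(\bb R_+\times\bb R)$,
$$
\lim_{N\to\infty}\bb E\,\Big|\iint G\,q^N \;-\; 2\iint G\,\chi\,\Big| \;=\; 0\;.
$$
\end{proposition}

\begin{proof}
Since $q^N$ and $\chi$ take values in $[0,1]$, we may assume by density
that $G$ is smooth, with compact support in $(0,\infty)\times\bb R$.

Write $h$, $\xi$ for $h(x)$, $\xi(x)$. A ring at $(x,x+1)$ adds
$\zeta(x)=2h\xi+\xi^2$ to $h^2$. On the other hand, by \eqref{eq:grad}
and because $\eta^2=\eta$,
\begin{align*}
N^{-2}\Delta_N(h^2)(x) \;&=\; [h+\eta(x+1)]^2+[h-\eta(x)]^2-2h^2 \\
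&=\; 2h\xi+\eta(x)+\eta(x+1)\;.
\end{align*}
The difference of these two expressions is
$\xi^2-\eta(x)-\eta(x+1)=-2\eta(x)\eta(x+1)$, which is
\eqref{eq:key}. Since $\eta(x)+\eta(x+1)=h(x+1)-h(x-1)$ and
$d[h_t(x)^2]=N^2\zeta_t(x)\,dt+\zeta_{t-}(x)\,dM_t(x)$, we arrive at
\begin{align*}
\xi_t(x)^2\,dt \;&=\; N^{-2}\big\{d[h_t(x)^2]-\Delta_N(h_t^2)(x)\,dt\big\} \\
&+\; [h_t(x+1)-h_t(x-1)]\,dt \;-\; N^{-2}\zeta_{t-}(x)\,dM_t(x)\;.
\end{align*}

Take $x=\lfloor Nu\rfloor$, multiply by $G(t,u)$, integrate, and move
the time derivative and the differences onto $G$. The result is
\begin{equation}
\label{eq:weak}
\iint G\,q^N \;=\; -\iint\Big\{(\partial_tG+\Delta_NG)\,(H^N)^2
+2\,(\nabla_NG)\,H^N\Big\} \;-\; R_N\;.
\end{equation}
Here, for a function of a real variable,
\begin{align*}
\Delta_NG(u) \;&=\; N^2\,[G(u+1/N)+G(u-1/N)-2G(u)]\;, \\
\nabla_NG(u) \;&=\; (N/2)\,[G(u+1/N)-G(u-1/N)]\;,
\end{align*}
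and the remainder is
$$
R_N=\frac 1{N^2}\sum_x\int_0^\infty G_x(t)\,\zeta_{t-}(x)\,dM_t(x)\;,
\qquad G_x(t)=\int_{x/N}^{(x+1)/N}G(t,u)\,du\;.
$$
Only $t\le C$ and $|x|\le CN$ contribute. There $|G_x|\le C/N$, and
$\bb E[\zeta_t(x)^2]\le CN^2$ by Lemma \ref{lem:lln}. Hence
$$
\bb E[R_N^2] \;=\; \frac 1{N^2}\sum_x\int_0^\infty
G_x(t)^2\,\bb E[\zeta_t(x)^2]\,dt \;\le\; \frac CN\;.
$$
By \eqref{eq:lln}, the right side of \eqref{eq:weak} therefore
converges in $L^1(\bb P)$ to
$$
-\iint\big\{(\partial_tG+\Delta G)H^2+2(\partial_uG)H\big\}
\;=\; \iint G\,\big\{(\partial_t-\Delta)H^2+2\,\partial_uH\big\}\;.
$$
The last expression in braces is $-2\rho^2+2\rho=2\chi$.
\end{proof}

What remains is the usual proof of the martingale central limit
theorem, which is brief enough to be written out.

\begin{proof}[Proof of Theorem \ref{th:height}]
Fix real numbers $\theta_1,\dots,\theta_k$ and let $T=\max_jt_j$.
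Define
\begin{align*}
c^N&=\sum_j\theta_j\,c^N_{t_j,x_j}\;, &
g^N_s(y)&=N\sum_j\theta_j\,\mb 1\{s<t_j\}\,p^N_{t_j-s}(x_j,y)\;,\\
c&=\sum_j\theta_j\,c_{t_j,v_j}\;, &
g_s(u)&=\sum_j\theta_j\,\mb 1\{s<t_j\}\,p_{t_j-s}(v_j,u)\;,
\end{align*}
and consider the martingale
$$
F_t \;=\; \frac 1{\sqrt N}\sum_z c^N(z)\big\{\eta_0(z)-\bb E[\eta_0(z)]\big\}
\;+\; \sum_y\int_0^t\delta_s(y)\,dM_s(y)\;,
$$
where $\delta_s(y)=N^{-3/2}g^N_s(y)\,\xi_{s-}(y)$. By \eqref{eq:duh}
and Lemma \ref{lem:lln}, $\sum_j\theta_jY^N_j=F_T+O(N^{-1/2})$. It is
thus enough to prove that
\begin{equation}
\label{eq:goal}
\lim_{N\to\infty}\bb E[e^{iF_T}]=e^{-(\sigma_0^2+\sigma^2)/2}\;,
\qquad \sigma_0^2=\int_{\bb R}c^2\chi_0\;, \quad \sigma^2=2\iint g^2\chi\;.
\end{equation}

The variable $F_0$ is a sum of independent centered terms bounded by
$C/\sqrt N$. Its variance is $N^{-1}\sum_{z\ne 0}c^N(z)^2\chi_0(z/N)$.
By the central limit theorem for $S$, $c^N(\lfloor Nu\rfloor)\to c(u)$
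for almost every $u$. By \eqref{eq:c} and Chebyshev's inequality,
$|c^N(\lfloor Nu\rfloor)|\le C/(1+u^2)$. So the variance tends to
$\sigma_0^2$, and Lindeberg's theorem gives
\begin{equation}
\label{eq:init}
\lim_{N\to\infty}\bb E[e^{iF_0}] \;=\; e^{-\sigma_0^2/2}\;.
\end{equation}

The predictable quadratic variation of $F-F_0$ is
$$
A_t \;=\; N^2\int_0^t\sum_y\delta_s(y)^2\,ds
\;=\; \int_0^tds\int_{\bb R} g^N_s(\lfloor Nu\rfloor)^2\,q^N(s,u)\,du\;.
$$
By Lemma \ref{lem:rw}(b), $g^N_s(\lfloor Nu\rfloor)^2$ converges to
$g_s(u)^2$ in $L^1(\bb R_+\times\bb R)$. Since $0\le q^N\le 1$, it
follows that $A_T$ is bounded by a deterministic constant and, by
Proposition \ref{pr:noise} with $G=g^2$, that $A_T\to\sigma^2$ in
$L^1(\bb P)$.

Finally, $\sum_y|\delta_s(y)|\le C/\sqrt N$, because
$p^N_r(x,\cdot)$ is a probability. In particular $F$ has integrable
variation. It\^o's formula for the bounded process
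$Z_t=\exp\{iF_t+A_t/2\}$ gives
$$
\bb E[Z_T]-\bb E[Z_0] \;=\; \bb E\int_0^T Z_s\,N^2\sum_y
\Big\{e^{i\delta_s(y)}-1-i\delta_s(y)+\tfrac 12\delta_s(y)^2\Big\}\,ds\;.
$$
The term in braces has modulus at most
$|\delta_s(y)|^3\le CN^{-1/2}\delta_s(y)^2$. The right side is
therefore bounded by $CN^{-1/2}\,\bb E[A_T]$, which tends to $0$. As
$A_T$ is bounded and converges to $\sigma^2$, we conclude that
$e^{\sigma^2/2}\,\bb E[e^{iF_T}]-\bb E[e^{iF_0}]\to 0$. Together with
\eqref{eq:init}, this is \eqref{eq:goal}.
\end{proof}

\section{Central Limit Theorem for the Tagged Particle}
\label{sec:tag}

We now prove Theorem \ref{th:tag}. The height at the site of a given
particle never changes. Indeed, if the particle is at $x$, no other
particle can cross the bond $(x,x+1)$. If it jumps to the empty site
$x+1$, the height there was equal to $h(x)$ and is not modified. If it
jumps to $x-1$, the height there was $h(x)-1$ and increases by one.

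Thus $h_t(X_t)=h_0(0)=0$. By \eqref{eq:grad}, $h_t(X_t-1)=-1$ and $h_t$
is nondecreasing, so that for every $x$ in $\bb Z$
\begin{equation}
\label{eq:inv}
\{X_t\le x\} \;=\; \{h_t(x)\ge 0\}\;.
\end{equation}

Fix times $t_1,\dots,t_k\ge 0$ and nonzero real numbers
$a_1,\dots,a_k$. Let $\rho_j=\rho(t_j,u_{t_j})$, which is positive,
and apply Theorem \ref{th:height} with
$$
x_j \;=\; \lfloor Nu_{t_j}+a_j\sqrt N\rfloor\;, \qquad v_j \;=\; u_{t_j}\;.
$$
The law of the limit $(Y_1,\dots,Y_k)$ does not depend on the $a_j$. By
\eqref{eq:inv},
$$
\{W^N_{t_j}\le a_j\} \;=\; \{X_{t_j}\le x_j\}
\;=\; \big\{Y^N_j+\sqrt N\,H(t_j,x_j/N)\ge 0\big\}\;.
$$
Since $H(t_j,u_{t_j})=0$ and $\partial_uH=\rho$, the number
$\sqrt N\,H(t_j,x_j/N)$ converges to $a_j\rho_j\ne 0$. A centered
Gaussian variable, even a degenerate one, has no atom away from $0$.
Hence
$$
\lim_{N\to\infty}\bb P\big[\,W^N_{t_j}\le a_j\,,\ 1\le j\le k\,\big]
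\;=\; P\big[-Y_j/\rho_j\le a_j\,,\ 1\le j\le k\,\big]\;.
$$
As this holds for a dense set of vectors $(a_1,\dots,a_k)$, the vector
$(W^N_{t_j})_j$ converges in law to $(-Y_j/\rho_j)_j$. Its covariance
is the one stated in Theorem \ref{th:tag}, because $c_{t,v}(u)$ equals
$P_v[B_t\ge u]$ for $u>0$ and $-P_v[B_t\le u]$ for almost every
$u<0$. \qed

\section{Appendix}
\label{sec:app}

Three classical facts on the simple random walk were used above. Their
proofs are included so that the article may be read on its own.

\begin{lemma}
\label{lem:rw}
The following statements hold.
\begin{itemize}
\item[(a)] $Np^N_r(x,y)\le C/\sqrt r$ for all $r>0$ and $x,y\in\bb Z$.
\item[(b)] If $x_N/N\to v$, then $Np^N_r(x_N,\lfloor Nu\rfloor)$
  converges to $p_r(v,u)$ in $L^2((0,T)\times\bb R,\,dr\,du)$ for
  every $T>0$.
\item[(c)] $\big|E^N_x[H(0,S_t/N)]-H(t,x/N)\big|\le C\sqrt t/N$ for all
  $t\ge 0$ and $x\in\bb Z$.
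\end{itemize}
\end{lemma}

\begin{proof}
By Fourier inversion,
$$
Np^N_r(x,y) \;=\; \frac 1{2\pi}\int_{-\pi N}^{\pi N}
e^{-4rN^2\sin^2(\lambda/2N)}\,e^{i\lambda(x-y)/N}\,d\lambda\;.
$$
The integrand has modulus at most $e^{-4r\lambda^2/\pi^2}$. This gives
(a) and, by dominated convergence, the pointwise convergence in (b).

Let $D^N_r(u)$ be the difference of the two functions in (b). For fixed
$r$ both are probability densities in $u$, so $\|D^N_r\|_1\le 2$, and
$\|D^N_r\|_1\to 0$ by Scheff\'e's lemma. By (a),
$\|D^N_r\|_2^2\le Cr^{-1/2}\|D^N_r\|_1$. Dominated convergence in $r$
proves (b).

For (c), note that if $0<s<t$,
$$
\frac d{ds}\,E^N_x\big[H(t-s,S_s/N)\big]
\;=\; E^N_x\big[(\Delta_NH-\Delta H)(t-s,S_s/N)\big]\;.
$$
By Taylor's formula the right side is bounded by
$N^{-1}\|\partial_u^3H(t-s,\cdot)\|_\infty$. Since $\rho_0$ is
Lipschitz,
$$
|\partial_u^3H(r,u)| \;=\;
\Big|\int_{\bb R}\partial_up_r(u,w)\,\rho_0'(w)\,dw\Big| \;\le\; C/\sqrt r\;.
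$$
Integration over $s\in(0,t)$ completes the proof.
\end{proof}

\end{document}
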